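# Eigenvector inference under unknown heteroskedastic noise, down to the Kesten–Stigum threshold and with no eigengap assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe one symmetric matrix: a low-rank incoherent signal plus independent noise entries with unknown, unequal variances and distributions. We construct data-driven confidence intervals for linear functionals of the signal eigenvectors. They are valid down to the Kesten–Stigum threshold, uniformly in the eigengaps, and apply to sparse networks. A normal approximation holds once the gap exceeds the standard deviation of a single noise entry by a diverging factor. At smaller gaps we identify the non-normal limit. Both thresholds are sharp for Gaussian noise. The main tool is a central limit theorem for the inverse of the weighted Bethe Hessian.

## 1. Introduction

Let $Y=S+W$ be a symmetric $n\times n$ matrix, where $S=\sum_{k\le r}\lambda_ku_ku_k^\top$. Scale the noise so that its entries have standard deviation of order $\sigma=n^{-1/2}$ and $\|W\|\asymp1$. We want a confidence interval for $a^\top u_j$, where $a$ is a given unit vector. The gap $\Delta$ between $\lambda_j$ and the other eigenvalues may be far smaller than $\|W\|$.

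**Previous results.** We state these for bounded rank and condition number.

- For Gaussian noise of constant variance, Li, Cai, Poor and Chen [14] estimate $a^\top u_j$ by rescaling an eigenvector of $Y$. Agterberg [2] gives confidence intervals of optimal order when $\min_k|\lambda_k|\gg\log n$ and all gaps are $\gg\sigma\log n$. He asks for a theory under non-Gaussian or heteroskedastic noise, and whether normality survives when $\Delta\asymp\sigma$.
- Cheng, Wei and Chen [9] allow heteroskedastic noise and small gaps. They need $W_{ik}$ and $W_{ki}$ to be independent, which amounts to two observations of each entry. They also need $\min_k|\lambda_k|\gtrsim\sqrt{\log n}$ and $\Delta\gtrsim\sigma\sqrt{\log n}$.
- For symmetric heteroskedastic noise, the distributional results of [11, 21] concern diverging, separated eigenvalues. The fluctuation results for bounded eigenvalues in [8, 12] assume constant variances.
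- Liu, Wang and Wang [15] show that unequal row variances bias the eigenvectors of $Y$. Their perturbation bounds need $\Delta\gtrsim1/|\lambda_j|$ when row variances differ by a constant, and their correction is an oracle procedure.
- Non-backtracking matrices, Bethe Hessians and random splitting are used for recovery and for estimating spike strengths and overlaps [4, 6, 10, 17, 18, 19].

**Why ordinary eigenvectors fail.** Split the indices into halves with normalized indicators $f_1,f_2$. Take block-diagonal Gaussian noise whose row variances sum to $1$ in the first block and $1/2$ in the second. Let $u_{1,2}=(f_1\pm f_2)/\sqrt2$ and $\lambda_{1,2}=\lambda\pm\Delta/2$, with $\lambda>1$ fixed.

At $\Delta=0$ the two blocks have outliers near $\lambda+1/\lambda$ and $\lambda+1/(2\lambda)$ [5]. So whenever $\Delta\to0$, the top eigenvector of $Y$ is asymptotically supported on the first block. It then has the same overlap with $u_2$ as with $u_1$. No rescaling repairs this, even for $\Delta=1/\log n$.

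**What is new.** We remove this bias from a single observation, without knowing the noise law. We obtain:

1. the limit law of the estimated eigenpairs at the critical scale $\Delta\asymp\sigma$ (Theorem 1);
2. a normal approximation and a consistent standard error when $\Delta/\sigma\to\infty$, with no logarithmic loss (Theorem 2);
3. a confidence interval that needs no gap assumption (Theorem 3).

All three hold down to the exact signal threshold. To our knowledge, this is the first small-gap inference theory for symmetric noise with an unknown variance profile. Unlike the Gaussian theory of [2], ours assumes fixed rank and mild incoherence.

## 2. Results

### Model

Write $\circ$ for the entrywise product and $\|\cdot\|_{2,\infty}$ for the largest row norm. We observe
$$Y=S+W+D,\qquad S=U\Lambda U^\top,\qquad \lambda_1\ge\dots\ge\lambda_r .$$
Here $U=(u_1,\dots,u_r)$ has orthonormal columns. The matrix $W$ is symmetric with zero diagonal, and its entries above the diagonal are independent and centered. The matrix $D$ is an arbitrary diagonal error, with $\|D\|\le K$ with probability tending to one.

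Let $V=(v_{ik})=\mathbb E(W\circ W)$, $\lambda_{\min}=\min_k|\lambda_k|$ and $\kappa=\|S\|/\lambda_{\min}$. Our procedures are scale equivariant, so we normalize $\|V\|=1$. The numbers $r$, $K$ and $\varepsilon\in(0,1)$ are fixed. Everything else may depend on $n$.

- **(A1)** $v_{ik}\le K/n$ and $|W_{ik}|\le b$.
- **(A2)** $\|U\|_{2,\infty}\le\nu:=\sqrt{\mu/n}$ for some $\mu\ge\log n$ with $b\mu^2\to0$ and $\kappa\mu\le n^{1/10}$.
- **(A3)** $\lambda_{\min}\ge1+\varepsilon$.

Assumption (A3) is the Kesten–Stigum condition $\lambda_{\min}^2>\|V\|$. With $\mu=\log n$, the noise assumptions allow random graphs with edge probabilities of order $d/n$ and $d\gg\log^4n$. Variances may vanish, so rectangular matrices with comparable dimensions are covered by symmetric dilation.

Boundedness can be replaced by $\max\mathbb E[W_{ik}^2;|W_{ik}|>b]=o(b^2/n^2)$. To see this, set entries exceeding $b$ to zero. Cancel the resulting mean $m$ by resetting the entry to $-b\operatorname{sign}m$ with probability $|m|/(b+|m|)$. With probability tending to one no entry changes, and each variance changes by $o(n^{-2})$. So Gaussian noise is covered, and for polylogarithmic $\mu$, bounded $(4+\delta)$-th moments of $\sqrt nW_{ik}$ suffice.

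### The estimator

For symmetric $X$ with zero diagonal, the weighted Bethe Hessian [17, 20] is
$$H_X(t)_{ik}=-\frac{tX_{ik}}{1-t^2X_{ik}^2}\quad(i\ne k),\qquad H_X(t)_{ii}=1+\sum_k\frac{t^2X_{ik}^2}{1-t^2X_{ik}^2}.$$

1. If the $r$-th singular value of $Y$ is at least $n^{2/7}$ times the next one, let $\tilde S$ be the best rank-$r$ approximation of $Y$. Otherwise let $\tilde S=0$. Let $X$ be the off-diagonal part of $Y-\tilde S$.
2. Put $M(z)=zH_X(1/z)-\tilde S$. Let $\hat\lambda_1\ge\dots\ge\hat\lambda_r$ be the $r$ real roots of $\det M(z)$ of largest modulus, counted by kernel dimension.
3. Choose $\hat u_k$ so that
$$M(\hat\lambda_k)\hat u_k=0,\qquad \hat u_k^\top M'(\hat\lambda_k)\hat u_k=1 .$$
At a multiple root take an $M'$-orthonormal basis.

Put $\alpha_k=a^\top u_k$ and $\hat\alpha_k=a^\top\hat u_k$. As usual, signs are aligned so that $u_j^\top\hat u_j\ge0$.

### Limit laws

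Let $\mathcal W_0,\mathcal W_1,\dots$ be independent symmetric matrices with independent centered Gaussian entries, $\operatorname{Var}(\mathcal W_m)_{ik}=(1+\delta_{ik})(V^{m+1})_{ik}$. Put
$$\mathcal W(z)=\sum_{m\ge0}z^{-m}\mathcal W_m .$$
Write $A_n\simeq B_n$ if the bounded-Lipschitz distance between their laws tends to zero.

**Theorem 1 (arbitrary gaps).** Assume (A1)–(A3). The estimator is well defined with probability tending to one, and $\hat\lambda_k-\lambda_k=O_P(n^{-1/2})$ for every $k$.

Suppose $\sqrt n|\lambda_k-\lambda_j|$ is bounded for $k\in\mathcal C$ and diverges for $k\notin\mathcal C$. Then the vectors $o_k=U_{\mathcal C}^\top\hat u_k$, $k\in\mathcal C$, are asymptotically orthonormal, $\hat\alpha_k=a^\top U_{\mathcal C}o_k+o_P(1)$, and
$$\sqrt n\sum_{k\in\mathcal C}(\hat\lambda_k-\lambda_j)\,o_ko_k^\top\ \simeq\ \sqrt n\,U_{\mathcal C}^\top\big(S-\lambda_jI+\mathcal W(\lambda_j)\big)U_{\mathcal C}.$$

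For $\mathcal C=\{j\}$ this is a central limit theorem for $\hat\lambda_j$, centered at $\lambda_j$ itself. For constant variances and $\Delta\asymp\sigma$, the limit of $\hat\alpha_j$ is a linear form in an eigenvector of a finite deformed GOE matrix. This limit is bounded, so normality fails at that scale.

Now define
$$\Delta=\min\Big(|\lambda_j|,\min_{k\ne j}|\lambda_j-\lambda_k|\Big),\qquad p=(\lambda_jI-S)^+a,\qquad w=\|p\|+\frac1{|\lambda_j|}.$$
With $p_m=p-\frac{m\alpha_j}{2\lambda_j}u_j$, the asymptotic variance is
$$s^2=\sum_{m\ge0}\lambda_j^{-2m}\Big\{\langle p_m\circ p_m,V^{m+1}(u_j\circ u_j)\rangle+\langle p_m\circ u_j,V^{m+1}(p_m\circ u_j)\rangle\Big\}.\tag{1}$$
The expression in braces is $\operatorname{Var}(p_m^\top\mathcal W_mu_j)$.

Direct substitution does not estimate $s$, because $\hat u_k$ need not be close to $u_k$ in norm. Instead put $\hat V=X\circ X$, $\hat t_k=1/\hat\lambda_k$, $\hat u_0=a$, $\hat t_0=0$, and
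$$\hat f_{kl}=(I-\hat t_k\hat t_l\hat V)(\hat u_k\circ\hat u_l),\qquad 0\le k,l\le r.$$
Define the coefficients
$$\beta_{m0}=\frac1{\hat\lambda_j},\qquad \beta_{mj}=-\Big(1+\frac m2\Big)\frac{\hat\alpha_j}{\hat\lambda_j},\qquad \beta_{mk}=\frac{\hat\alpha_k\hat\lambda_k}{\hat\lambda_j(\hat\lambda_j-\hat\lambda_k)}\quad(k\ne0,j).$$
Let $\hat s^2$ be the positive part of
$$\sum_{m\ge0}\hat\lambda_j^{-2m}\sum_{k,l=0}^r\beta_{mk}\beta_{ml}\Big\{\langle\hat f_{kl},\hat V^{m+1}\hat f_{jj}\rangle+\langle\hat f_{kj},\hat V^{m+1}\hat f_{lj}\rangle\Big\}.\tag{2}$$

We will use the nondegeneracy condition

**(N)** $\sqrt n\,s\ge cw$ for a constant $c>0$.

Suppose all off-diagonal variances are at least $c/n$. The term $m=0$ in (1) then gives $ns^2\ge c(1-2\nu^2)\|p\|^2$. So (N) holds if $\|U^\top a\|\le1-c$, and also if $\kappa$ is bounded and $|\alpha_j|\le1-c$.

**Theorem 2 (normality).** Assume (A1)–(A3) and $\sqrt n\Delta\to\infty$. There are random variables $\xi$ with $\sqrt n\,\xi/w\simeq N(0,ns^2/w^2)$ such that
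$$|\hat\alpha_j-\alpha_j-\xi|+|\hat s-s|=o_P\Big(\frac w{\sqrt n}\Big)+O_P\Big(\frac{|\alpha_j|}{n\Delta^2}\Big).\tag{3}$$
In particular, if (N) holds and $|\alpha_j|/(n\Delta^2)=o(s)$, then
$$\frac{a^\top\hat u_j-a^\top u_j}{\hat s}\Rightarrow N(0,1).$$

The other eigenvalues need not be separated from each other. The last term of (3) is the second-order effect of rotation towards a nearby eigenvector. It appears in [2] with an extra logarithm.

For constant variances, (1) becomes
$$ns^2=\frac{\lambda_j^2}{\lambda_j^2-1}\|p\|^2+\frac{(\lambda_j^2+1)\,\alpha_j^2}{2(\lambda_j^2-1)^3}+o(w^2).$$
As $|\lambda_j|\to\infty$ this recovers the variance of [2], which is shown there to have optimal order.

### Confidence intervals and sharpness

Fix $q>0$ and any sequence $L_n\to\infty$. Let $\hat\sigma^2=\|X\|_F^2/n^2$, and compute $\hat\Delta$ from the $\hat\lambda_k$. Set $\mathcal I=[-1,1]$ if $\hat\Delta^2\le L_n\hat\sigma^2$. Otherwise set
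$$\mathcal I=\Big[\hat\alpha_j\pm\Big(q\hat s+L_n|\hat\alpha_j|\,\hat\sigma^2/\hat\Delta^2\Big)\Big].$$

**Theorem 3 (coverage without a gap assumption).** Assume (A1)–(A3), and assume (N) whenever $\Delta>0$. Then
$$\liminf_{n\to\infty}\mathbb P(a^\top u_j\in\mathcal I)\ge2\Phi(q)-1 .$$
If also $L_n=o(n\Delta^2)$ and $L_n|\alpha_j|/(n\Delta^2)=o(s)$, the coverage tends to $2\Phi(q)-1$ and the length is $2qs(1+o_P(1))$.

The theorem holds along every sequence of models satisfying its assumptions, so the coverage is uniform.

**Proposition 4 (sharpness).** Let $W+D$ be a GOE matrix with off-diagonal variance $1/(n-1)$.

(i) If $r=2$ and $\sqrt n\Delta$ is bounded, no estimator of $|a^\top u_1|$ is uniformly consistent.

(ii) If $r=1$ and $\lambda_1\in(0,1)$ is fixed, every test of $e_1^\top u_1=0$ against $|e_1^\top u_1|=\nu$ has worst-case error probabilities summing to $1-o(1)$ or more. Here $\nu$ is the largest value allowed by (A2).

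The thresholds are thus sharp for our noise class as a whole. We do not claim optimality for each individual noise law, where reweighting or transforming entries can help.

## 3. The inverse Bethe Hessian of the noise

In this section $i,j$ are matrix indices and $H=H_W$. "W.h.p." means with probability $1-O(n^{-20})$. Test vectors $x,y$ are deterministic, with norm at most one. We call $y$ *flat* if $\|y\|_\infty\le\nu$. Put $t_*=(1+\varepsilon/2)/(1+\varepsilon)<1$.

Since $\|V\|=1$, we have $K\ge1$ and $b\ge n^{-1/2}$. The rows of $V$ have norm at most $K/\sqrt n$, so
$$0\le(V^m)_{ij}\le K^2/n\qquad(m\ge1).\tag{4}$$
Hence $(I-\theta V)^{-1}$ is bounded on $\ell^1$ and $\ell^\infty$ for $|\theta|\le1-c$. The scalar and matrix Bernstein inequalities give, w.h.p.,
$$\|(W\circ W-V)\mathbf1\|_\infty+\|W\circ W-V\|\le Cb\sqrt{\log n}.\tag{5}$$

We use one further published result. For deterministic diagonal $A$, real $|t|\le1$ and $\zeta\in(0,\infty)^n$, w.h.p.
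$$\lambda_{\max}(A+tW)\le\max_i\big\{A_{ii}+\zeta_i^{-1}+t^2(V\zeta)_i\big\}+C\big(n^{-1/4}\log^{3/4}n+b^{1/3}\log^{2/3}n+b\log n\big).\tag{6}$$
This combines spectrum universality [7, Theorem 2.6], the comparison of a Gaussian matrix with its free model [3], and Lehner's formula [13]. That formula gives the upper edge of the free model as $\inf_{Z\succ0}\lambda_{\max}(A+Z^{-1}+t^2\mathbb E\,WZW)$, and we take $Z=\operatorname{diag}\zeta$. The error in (6) is $o(1)$ by (A2).

### A priori bounds

**Lemma 5.** There are constants $c,C_0$ and a fixed compact convex neighborhood $\mathcal D$ of $[-t_*,t_*]$ in the open unit disc such that w.h.p.
$$\|W\|\le C_0,\qquad H(t)\succeq cI\ \ (t\in[-t_*,t_*]),\qquad \|H(t)^{-1}\|\le C_0\ \ (t\in\mathcal D).$$

*Proof.* The bound on $\|W\|$ is (6) with $A=0$ and $\zeta=\mathbf1$.

The terms of $H$ of degree at least three have absolute row sums $O(b)$. So by (5), $H(t)=I-tW+t^2\operatorname{diag}(V\mathbf1)+o(1)$ in norm. Let $h=(I-t^2V)^{-1}\mathbf1$, so that $1\le h_i\le C$. Apply (6) with $A=-t^2\operatorname{diag}(V\mathbf1)$ and $\zeta=\mathbf1+\delta h$. For a small constant $\delta$, the expression in braces is at most
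$$1-\delta h_i+\delta^2h_i^2+\delta t^2(Vh)_i=1-\delta+\delta^2h_i^2\le1-\delta/2 .$$
This gives $H(t)\succeq(\delta/3)I$ for each fixed $t$. Since $\|H'(t)\|\le C$ on the unit disc, a finite net gives the remaining claims. ∎

Take $C_0\ge1/c$. Define $G(t)=H(t)^{-1}$ if this has norm at most $2C_0$, and $G(t)=I$ otherwise. For an edge $e=\{i,j\}$, define $G^e$ in the same way after setting $W_e=0$. Define $G^{(i)}$ after setting row and column $i$ to zero.

On the event of Lemma 5 these are true inverses (for $G^{(i)}$, at real $t$). Indeed, $H^e$ differs from $H$ by $O(b)$. Away from index $i$, $H^{(i)}$ differs from a principal submatrix of $H$ by $O(b^2)$.

We use identities and bounds that hold w.h.p. inside expectations. All quantities involved are $O(n^5)$, so the exceptional events are negligible.

**Lemma 6.** Let $t\in[-t_*,t_*]$ and let $y$ be flat. Then w.h.p.
$$\|Gy\|_\infty+\max_i\|Gy-G^{(i)}y\|\le C\nu .$$

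*Proof.* This is a leave-one-out argument in the style of [1]. Put $g=Gy$, $g^{(i)}=G^{(i)}y$ and $\delta_i=\|g-g^{(i)}\|$. Then $g^{(i)}_i=y_i$ and $g-g^{(i)}=-G(H-H^{(i)})g^{(i)}$. By (5),
$$\delta_i\le C\Big(|y_i|+\Big|\sum_jW_{ij}g^{(i)}_j\Big|+b\|g^{(i)}\|_\infty\Big).$$
The vector $g^{(i)}$ is independent of row $i$. Bernstein's inequality bounds the sum by $C\nu+Cb\log n\,\|g^{(i)}\|_\infty$. Thus $\delta_i\le C\nu+o(1)(\|g\|_\infty+\delta_i)$. Since $\|g\|_\infty\le\nu+\max_i\delta_i$, the lemma follows. ∎

### Two exact identities

For $e=\{i,j\}$ let $P=(e_i,e_j)$ be the $n\times2$ coordinate matrix. Put
$$\omega=tW_e,\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad N=P^\top(G^e-I)P,\qquad T=\omega(J-\omega N)^{-1}.$$
All of these depend on $e$, and $N$ is independent of $W_e$. We claim that
$$G=G^e+G^ePTP^\top G^e,\qquad G=I+\sum_ePTP^\top G^e.\tag{7}$$

To prove this, note that $H=I-\sum_e\omega P(J+\omega I)^{-1}P^\top$. Put $Q=(J+\omega I)^{-1}P^\top G$. The resolvent identity gives $G-G^e=\omega G^ePQ$ and $G-I=\sum_e\omega PQ$. Multiplying the first equation by $P^\top$ gives $(J-\omega N)Q=P^\top G^e$, and (7) follows.

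The matrix $T$ satisfies
$$T=\omega J+\omega^2JNJ+O(|\omega|^3\|N\|^2),\qquad |T_{ii}|\le C|\omega|^2|N_{jj}|.\tag{8}$$
Every term after the centered term $\omega J$ contains a factor $N$. This is the source of the bias cancellation.

Write $x_e=P^\top x$, $x^e=P^\top G^ex$, $\bar x^e=P^\top Gx$ and $\bar N=P^\top(G-I)P$. By (7), $\|G-G^e\|\le C|W_e|$ and
$$\bar x^e=\big(I+\omega J+O(|\omega|\|N\|)\big)x^e,\qquad \bar N=N+\omega J+O(|\omega|\|N\|).\tag{9}$$
In particular $\sum_e|x^e|^2\le Cn$. For flat $y$ and real $t$, Lemma 6 gives $|y^e|\le C\nu$.

### Moment bounds

**Lemma 7.** Uniformly in $t\in\mathcal D$ and $i$,
$$\|x^\top(G-I)y\|_{L^2}\le\frac C{\sqrt n},\qquad \sum_{e\ni i}\mathbb E\|N\|^2\le C,\qquad \Big\|\sum_jv_{ij}(G_{jj}-1)\Big\|_{L^2}\le\frac{Cb}{\sqrt n}.$$

*Proof.* Let $\rho=\max_i\|G_{ii}-1\|_{L^2}$. By (9) and $\sum_j|G_{ij}|^2\le C$,
$$\sum_{e\ni i}\mathbb E\|N\|^2\le C(1+n\rho^2).\tag{10}$$

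*Variance.* By (7) and (8), $|x^\top(G-G^e)y|\le C|W_e|\phi_e$, where
$$\phi_e=|x^e_iy^e_j|+|x^e_jy^e_i|+b|N_{jj}x^e_iy^e_i|+b|N_{ii}x^e_jy^e_j|$$
is independent of $W_e$. Let $\bar\phi_e$ be the same expression with bars. Then
$$|\phi_e-\bar\phi_e|\le C|W_e||x^e|,\qquad \sum_e\bar\phi_e^2\le C+Cb^2\sum_j|G_{jj}-1|^2 .$$
Also $\sum_e\mathbb EW_e^2|x^e|^2\le C$. The Efron–Stein inequality therefore gives
$$\operatorname{Var}(x^\top Gy)\le\frac Cn\sum_e\mathbb E\phi_e^2\le C(n^{-1}+b^2\rho^2).\tag{11}$$

*Diagonal means.* Let $m_i=\mathbb EG_{ii}-1$. The second identity in (7) gives
$$G_{ii}-1=\sum_{j\ne i}\big\{\omega N_{ij}+\omega^2N_{jj}+O(W_e^2\|N\|^2)\big\}.$$
The first identity gives $\|\mathbb E(G-G^e)\|\le C/n$, so $\mathbb EN_{jj}=m_j+O(1/n)$. By (10), $m=t^2Vm+O(\rho^2+1/n)$ in $\ell^\infty$. By (4), $\|m\|_\infty\le C(\rho^2+1/n)$.

Together with (11), this gives $\rho\le C(n^{-1/2}+\rho^2)$. So at each $t$, either $\rho\le2Cn^{-1/2}$ or $\rho\ge1/(2C)$. Now $\rho(0)=0$, and $\rho$ is Lipschitz on $\mathcal D$ up to an additive $O(n^{-10})$. The first alternative therefore holds throughout $\mathcal D$. This proves the second claim and $\|m\|_\infty\le C/n$.

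*General means.* By Cauchy–Schwarz and the second claim,
$$\sum_e\mathbb E\big[|x_e|(\|N\|+|W_e|)|y^e|\big]\le C\sqrt n.\tag{12}$$
In $x^\top(G-I)y=\sum_ex_e^\top Ty^e$, the part $\omega J$ of $T$ has mean zero. By (8) and (12), the rest has mean $O(n^{-1/2})$. With (11), this proves the first claim.

*Averages.* Let $A$ be diagonal with $\|A\|\le1$. Then
$$\operatorname{tr}A(G-G^e)=2\omega(G^eAG^e)_{ij}+O(W_e^2),\qquad (G^eAG^e)_{ij}=(GAG)_{ij}+O(|W_e|).$$
Since $\|GAG\|_F^2\le Cn$, Efron–Stein gives $\operatorname{Var}(\operatorname{tr}AG)\le Cnb^2$. Also $|\mathbb E\operatorname{tr}A(G-I)|\le C$. Taking $A_{jj}=nv_{ij}/K$ proves the third claim. ∎

**Lemma 8.** Let $t,t'\in[-t_*,t_*]$, let $y$ be flat, and let $h$ be deterministic with $\|h\|_\infty\le1$. Then
$$\big\|\big\langle h,\ G(t)x\circ G(t')y-(I-tt'V)^{-1}(x\circ y)\big\rangle\big\|_{L^2}\le C(b+\nu).$$

*Proof.* In this proof a prime denotes evaluation at $t'$, and $y^e=P^\top G'^ey$. Let $A=\operatorname{diag}h$. The random term is $x^\top GAG'y$.

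*Variance.* Removing $e$ changes this term by $x^\top(G-G^e)AG'y+x^\top G^eA(G'-G'^e)y$. With $\zeta^e=G^eAG'^ey$, the first part is at most
$$|W_e|\big(|x^e_i\zeta^e_j|+|x^e_j\zeta^e_i|+Cb|x^e|\big).$$
The bracket is independent of $W_e$. Replacing $G^e,G'^e$ in it by $G,G'$ costs $O(b|x^e|)$. Its squares therefore sum over $e$ to at most $C(1+nb^2)$. The second part is handled in the same way. Efron–Stein bounds the variance by $Cb^2$.

*Mean.* Put $f=\mathbb E(Gx\circ G'y)$. By (7),
$$f_i=x_i\,\mathbb E(G'y)_i+\sum_{j\ne i}\mathbb E\big[(Tx^e)_i\,\bar y^e_i\big].$$
The first term is $x\circ y+O(n^{-1/2})$ in $\ell^1$, by Lemma 7 applied to sign changes of $x$. By (8) and (9),
$$(Tx^e)_i\,\bar y^e_i=\omega x^e_jy^e_i+\omega\omega'x^e_jy^e_j+O\big(W_e^2(\|N\|+\|N'\|)|x^e||y^e|\big).$$
The first summand has mean zero. The expected errors sum to $O(\nu)$, by $|y^e|\le C\nu$, Lemma 7 and Cauchy–Schwarz. The second summand has mean $tt'v_{ij}\{f_j+O(b\,\mathbb E|x^e||y^e|)\}$. Hence
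$$\|f-x\circ y-tt'Vf\|_1\le C(b+\nu),$$
and (4) finishes the proof. ∎

### The central limit theorem

Put $Z(t)=(G(t)-I)/t$.

**Proposition 9.**

(a) For each fixed $m\ge0$, $\sup_{t\in[-t_*,t_*]}|\partial_t^m\,x^\top Z(t)y|=O_P(n^{-1/2})$.

(b) Take finitely many triples $(x_\ell,y_\ell,t_\ell)$ with $y_\ell$ flat and $t_\ell\in[-t_*,t_*]$. The variables $\sqrt n\,x_\ell^\top Z(t_\ell)y_\ell$ and their first $t$-derivatives have asymptotically the joint law obtained by replacing $Z(t)$ with $\sum_mt^m\mathcal W_m$.

*Proof.* On the event of Lemma 5, $Z$ is analytic. Cauchy's formula on $\partial\mathcal D$ and Lemma 7 give (a).

By (a), derivatives can be approximated by difference quotients, and we may assume $|t_\ell|\ge1/n$. By the Cramér–Wold device it suffices to treat
$$\xi=\sum_\ell\xi_\ell,\qquad \xi_\ell=\sqrt n\,x_\ell^\top Z(t_\ell)y_\ell .$$
Its Gaussian counterpart has bounded variance $\Gamma=\sum_{\ell,k}\Gamma_{\ell k}$. With $V_{\ell k}=V(I-t_\ell t_kV)^{-1}$,
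$$\Gamma_{\ell k}=n\langle x_\ell\circ x_k,V_{\ell k}(y_\ell\circ y_k)\rangle+n\langle x_\ell\circ y_k,V_{\ell k}(y_\ell\circ x_k)\rangle .$$

We use Stein's method for the characteristic function. Let $\chi=e^{\mathrm i\theta\xi}$. We show that, locally uniformly in $\theta$,
$$\mathbb E[\xi_\ell\chi]=\mathrm i\theta\sum_k\Gamma_{\ell k}\,\mathbb E\chi+o(1).\tag{13}$$
Then $\varphi(\theta)=\mathbb E\chi$ satisfies $\varphi'=-\theta\Gamma\varphi+o(1)$. Hence $\varphi=e^{-\Gamma\theta^2/2}+o(1)$, as required.

Let $\xi^e,\chi^e$ be the values at $W_e=0$. Put
$$d_e=\sqrt n\sum_k(x_k^e)^\top Jy_k^e,\qquad \psi_e=\sqrt\mu\sum_k|x_k^e|,$$
where terms with index $k$ are evaluated at $t_k$. Flatness gives $|d_e|\le C\psi_e\le C\sqrt\mu$. By (7), $\xi-\xi^e=W_ed_e+O(W_e^2\psi_e)$. Therefore
$$|\chi-\chi^e|\le Cb\sqrt\mu,\qquad \chi=\chi^e(1+\mathrm i\theta W_ed_e)+O(W_e^2\sqrt\mu\,\psi_e).\tag{14}$$
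Fix $\ell$ and write $x,y,t$ for $x_\ell,y_\ell,t_\ell$. By (7),
$$\mathbb E[\xi_\ell\chi]=\sqrt n\sum_e\mathbb E[W_e\,x_e^\top Jy^e\,\chi]+\frac{\sqrt n}t\sum_e\mathbb E[x_e^\top(T-\omega J)y^e\,\chi].\tag{15}$$

*The first sum.* We have $\mathbb E|W_e|^3\le Kb/n$, $|y^e|\le C\nu$ and $\sum_e|x_e|\psi_e\le Cn\sqrt\mu$. By (14), the first sum equals
$$\mathrm i\theta\sqrt n\sum_ev_e\,\mathbb E[x_e^\top Jy^e\,d_e\,\chi^e]+O(b\mu^{3/2}).$$
Restoring the edge $e$ in each factor costs another $O(b\mu^{3/2})=o(1)$. With $G_k=G(t_k)$, we are left with $\mathrm i\theta\,\mathbb E[\chi\sum_kR_k]$, where
$$R_k=\sum_{i,j}nv_{ij}\,x_i(Gy)_j\big\{(G_kx_k)_i(G_ky_k)_j+(G_ky_k)_i(G_kx_k)_j\big\}.$$
For each $i$, Lemma 8 replaces the two sums over $j$ by $n(V_{\ell k}(y\circ y_k))_i$ and $n(V_{\ell k}(y\circ x_k))_i$. By Cauchy–Schwarz the total error in $L^1$ is $O(b+\nu)$. These new weights are deterministic and bounded, so Lemma 7 replaces the remaining $G_k$ by $I$. Thus $R_k-\Gamma_{\ell k}\to0$ in $L^1$.

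*The second sum.* By (8), (12) and (14), it equals
$$t\sqrt n\sum_ev_e\,\mathbb E[x_e^\top JNJy^e\,\chi^e]+O(b\sqrt\mu).$$
By (9) and (14),
$$x_e^\top J\bar NJ\bar y^e\chi=x_e^\top JNJy^e\chi^e+\omega\,x_e^\top Jy^e\chi^e+O\big(b\sqrt\mu\,|x_e|(\|N\|+|W_e|)|y^e|\big).$$
The middle term has mean zero. Using (12) again, the second sum in (15) is
$$t\sqrt n\,\mathbb E\Big[\chi\sum_{i,j}v_{ij}x_i\big\{(G_{jj}-1)(Gy)_i+G_{ij}(Gy)_j\big\}\Big]+o(1).$$
The first part of this double sum is $O(b/\sqrt n)$ in $L^1$, by the third claim of Lemma 7. The second part equals $\sum_j(Gy)_j\,(x\circ Ve_j)^\top(G-I)e_j$. Since $\|x\circ Ve_j\|\le K/n$, it is $O(1/n)$ in $L^1$, by the first claim. So the second sum is $o(1)$, which proves (13). ∎

## 4. Reduction to $r$ dimensions

Put $E=S-\tilde S$ and $\tilde H(t)=H_X(t)+tE$. Then $M(z)=z\tilde H(1/z)-S$.

**Lemma 10.** Uniformly over complex $|t|\le2/\lambda_{\min}$,
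$$\|\tilde H(t)-H(t)\|=|t|\,o_P(n^{-1/2}).$$
Moreover $\|\hat V-W\circ W\|_{\infty\to\infty}=o_P(1/\mu)$ and $\|\hat V-V\|=o_P(1/\mu)$. With probability tending to one, $\hat\sigma^2\asymp1/n$.

*Proof.* Off the diagonal, $X=W+E$. Suppose $\|E\|_{2,\infty}=o(1)$. Bound the terms of degree at least three by their absolute row sums, using (5). This gives
$$\|\tilde H-H\|\le C|t|\,\|E\|_{\max}+|t|^2\max_i\Big|\sum_{k\ne i}(2W_{ik}E_{ik}+E_{ik}^2)\Big|.\tag{16}$$
Cauchy–Schwarz gives $\|\hat V-W\circ W\|_{\infty\to\infty}\le C\|E\|_{2,\infty}$.

Let $R=Y-S$. Since $1\le\|V\|_F^2\le(K/n)\sum v_{ik}$, (5) gives $\|R\|_F^2\ge\|W\|_F^2\ge cn$. Also $\|R\|\le C$. The $(r+1)$-st singular value of $Y$ lies between the $(2r+1)$-st singular value of $R$ and $\|R\|$, so it has order one. We now treat the two branches of Step 1.

*Branch $\tilde S=0$.* Here $\lambda_{\min}\le Cn^{2/7}$ and $E=S$. We have $\|S\|_{\max}\le\|S\|\nu^2$ and $\|S\|_{2,\infty}\le\|S\|\nu$. So (A2) gives
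$$\|S\|_{\max}=O(n^{-3/5}),\qquad \|S\|_{2,\infty}^2/\lambda_{\min}=O(n^{-18/35}),\qquad \mu\|S\|_{2,\infty}\to0 .$$
Bernstein's inequality gives $\max_i|\sum_kW_{ik}S_{ik}|\le C\|S\|_{\max}\sqrt{\log n}$. These bounds suffice in (16).

*Branch $\tilde S=\tilde U\tilde\Lambda\tilde U^\top$.* Here $\lambda_{\min}\ge cn^{2/7}$. Expand $\tilde S=(S+R)\tilde S^+(S+R)$. We have $\|E\|\le2\|R\|$, and $S\tilde S^+=\tilde U\tilde U^\top-R\tilde S^+$ has bounded norm. It follows that
$$E=LAL^\top,\qquad L=(U,R\tilde U),\qquad \|A\|+\|L\|\le C .$$
Bernstein's inequality gives $\|RU\|_{2,\infty}\le C\nu$. Also $(I-UU^\top)\tilde U=(I-UU^\top)R\tilde U\tilde\Lambda^{-1}$ has norm $O(n^{-2/7})$. Hence $\|L\|_{2,\infty}=O(n^{-2/7})$, so $\|E\|_{\max}=O(n^{-4/7})$ and $\|E\|_{2,\infty}=O(n^{-2/7})$. By Cauchy–Schwarz, (16) is $O(|t|n^{-4/7})$.

In both branches $\mu\|E\|_{2,\infty}\to0$. The remaining claims follow from (5). ∎

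For real $|z|\ge z_0:=\lambda_{\min}/(1+\varepsilon/2)$, put
$$\tilde G=\tilde H(1/z)^{-1},\qquad \Xi(z)=z(\tilde G-I).$$
Lemmas 5 and 10, with Cauchy's estimate on discs of radius $c|z|$, give
$$\big\|\partial_z^m\{\Xi(z)-Z(1/z)\}\big\|=o_P(n^{-1/2}|z|^{-m}),\qquad m=0,1,2,\tag{17}$$
uniformly in $z$. By Proposition 9(a), for each deterministic $x$ with $\|x\|\le1$,
$$x^\top\Xi^{(m)}(z)U=O_P(n^{-1/2}|z|^{-m})\quad\text{uniformly in }z.\tag{18}$$
Define
$$B(z)=\tilde GU(U^\top\tilde GU)^{-1},\qquad F(z)=U^\top\Xi U\,(I+U^\top\Xi U/z)^{-1}.$$
Then $F^{(m)}=U^\top\Xi^{(m)}U+O_P(n^{-1}|z|^{-m})$.

**Lemma 11.** With probability tending to one, $\det M$ has exactly $r$ real roots with $|z|\ge z_0$, and $\hat\lambda_k=\lambda_k+O_P(n^{-1/2})$. The vectors $c_k=U^\top\hat u_k$ satisfy
$$\hat u_k=B(\hat\lambda_k)c_k,\qquad (\Lambda+F(\hat\lambda_k))c_k=\hat\lambda_kc_k,\qquad c_k^\top(I-F'(\hat\lambda_k))c_k=1,\tag{19}$$
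$$c_k^\top c_l=\delta_{kl}+O_P(n^{-1/2}/|\lambda_k|),\qquad (\hat\lambda_k-\lambda_l)\,c_k(l)=O_P(n^{-1/2}).\tag{20}$$

*Proof.* Put $\Psi(z)=zI-\Lambda-F(z)$. Direct calculation gives $MB=U\Psi$ and $U^\top B=I$. If $Mv=0$, then $v=z^{-1}\tilde GSv$ lies in the range of $B$. So $B$ maps $\ker\Psi$ bijectively onto $\ker M$. Differentiating $B^\top MB=\Psi$ and using $U^\top B'=0$ gives $B^\top M'B=I-F'$.

The $k$-th eigenvalue of $\Lambda+F(z)$ is within $O_P(n^{-1/2})$ of $\lambda_k$. It is also $o_P(1)$-Lipschitz on each of the half-lines $\pm z\ge z_0$. It therefore has exactly one fixed point. This proves the claims about the roots, and (19).

If $\hat\lambda_k\ne\hat\lambda_l$, then (19) gives
$$(\hat\lambda_k-\hat\lambda_l)\,c_k^\top c_l=c_k^\top\big(F(\hat\lambda_k)-F(\hat\lambda_l)\big)c_l .$$
Use the bound on $F'$ if $|\hat\lambda_k-\hat\lambda_l|\le|\hat\lambda_k|/2$, and the bound on $F$ otherwise. For equal roots, use $M'$-orthonormality. This proves the first part of (20). The second part is row $l$ of the eigenvalue equation. ∎

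Write $\alpha=U^\top a$ and $a_\perp=a-U\alpha$. By (19),
$$\hat\alpha_k=\alpha^\top c_k+\hat\lambda_k^{-1}\,a_\perp^\top\Xi(\hat\lambda_k)U\big(I+O_P(n^{-1/2})\big)c_k.\tag{21}$$

**Proof of Theorem 1.** By (20), $c_k(l)=o_P(1)$ for $k\in\mathcal C$ and $l\notin\mathcal C$. So the $o_k$ are asymptotically orthonormal, and (21) gives the claim about $\hat\alpha_k$. The rows of (19) indexed by $\mathcal C$ read
$$U_{\mathcal C}^\top\big(S-\lambda_jI+\Xi(\lambda_j)\big)U_{\mathcal C}\,o_k=(\hat\lambda_k-\lambda_j)o_k+o_P(n^{-1/2}).$$
Multiply by $\sqrt n\,o_k^\top$ and sum over $k\in\mathcal C$. Then apply (17) and Proposition 9(b). ∎

## 5. Proofs of Theorems 2 and 3

In Steps 1–3 we assume $\eta:=1/(\sqrt n\Delta)\to0$.

### Step 1: expansion of the estimator

By (20), $c_j=e_j+O_P(\eta)$. Substituting this in (19) gives
$$c_j(k)=\frac{u_k^\top\Xi(\lambda_j)u_j+o_P(n^{-1/2})}{\lambda_j-\lambda_k}\qquad(k\ne j),$$
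$$c_j(j)=1+\tfrac12u_j^\top\Xi'(\lambda_j)u_j+o_P(n^{-1/2}/|\lambda_j|)+O_P(\eta^2).$$
Now $p=a_\perp/\lambda_j+\sum_{k\ne j}\alpha_ku_k/(\lambda_j-\lambda_k)$. So (21) gives the bound on $\hat\alpha_j-\alpha_j-\xi$ in (3), with
$$\xi=p^\top\Xi(\lambda_j)u_j+\tfrac12\alpha_j\,u_j^\top\Xi'(\lambda_j)u_j .$$
By (17) and Proposition 9(b), the law of $\sqrt n\xi/w$ is asymptotically unchanged if $\Xi$ is replaced by $\mathcal W$. That replacement turns $\xi$ into $\sum_m\lambda_j^{-m}p_m^\top\mathcal W_mu_j$, which has law $N(0,s^2)$.

### Step 2: estimating the variance formula

Put $\bar u_k=Uc_k$ for $k\ge1$, $\bar u_0=a$, and $\bar p_m=\sum_{k=0}^r\beta_{mk}\bar u_k$. Let $\bar s^2$ be (1) with $(\lambda_j,u_j,p_m)$ replaced by $(\hat\lambda_j,\bar u_j,\bar p_m)$. Put $\bar w=\|\bar p_0\|+1/|\lambda_j|$. By (20), $|\beta_{mk}|\le C(m+1)\bar w$ with probability tending to one. We claim that
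$$\hat s^2=\bar s^2+o_P(\bar w^2/n).\tag{22}$$

Let $t_k=1/\lambda_k$ and $g_k=G(t_k)u_k$. Also put $t_0=0$ and $g_0=u_0=a$. The matrix $G$ is Lipschitz in $t$, so (19) and (20) give
$$\Big\|\hat u_k-\sum_lc_k(l)g_l\Big\|=O_P(n^{-1/2}).\tag{23}$$
By Lemma 6, $\|\hat u_k\|_\infty=O_P(\nu)$ for $k\ge1$. We next show that for $(k,l)\ne(0,0)$,
$$\|\hat f_{kl}\|=O_P(\nu),\qquad \|V(\hat f_{kl}-\bar u_k\circ\bar u_l)\|=o_P(\nu/\mu).\tag{24}$$

The first bound is immediate. For the second, Lemma 10 lets us replace $\hat V$ by $V$ in $\hat f_{kl}$. By (20) and (23), the result is within $O_P(n^{-1/2})$ in $\ell^1$ of
$$\sum_{k',l'}c_k(k')c_l(l')f_{k'l'},\qquad f_{k'l'}=(I-t_{k'}t_{l'}V)(g_{k'}\circ g_{l'}).$$
Here we use the conventions $c_0(l)=c_l(0)=\delta_{0l}$. Since $\|V\|_{1\to2}\le K/\sqrt n$, this error contributes $O_P(1/n)$. Finally, Lemma 8 applied to each row of $nV(I-t_{k'}t_{l'}V)$ gives
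$$\|V(f_{k'l'}-u_{k'}\circ u_{l'})\|=O_P\big((b+\nu)/\sqrt n\big).$$
Both errors are $o_P(\nu/\mu)$, which proves (24).

Consider an inner product in (2) that does not contain $\hat f_{00}$. By (24), Lemma 10 and $\nu^2/\mu=1/n$, it differs from its counterpart in $\bar s^2$ by
$$(m+1)(1+o_P(1))^m\,o_P(1/n),$$
uniformly in $m$. By (A3), these errors are summable against $(m+1)^2\hat\lambda_j^{-2m}$.

The terms containing $\hat f_{00}$ form a geometric series, with sum
$$\hat\lambda_j^{-2}\langle a\circ a,\hat V(\hat u_j\circ\hat u_j)\rangle .$$
We first show that
$$\|(\hat V-V)(\hat u_j\circ\hat u_j)\|_\infty=o_P(1/n).\tag{25}$$
By Lemma 10 we may replace $\hat V$ by $W\circ W$. Row $i$ of $W\circ W-V$ has norm $O(b)$. By (23) and Lemma 6, uniformly in $i$, the vector $\hat u_j\circ\hat u_j$ is within $O_P(\nu^2)$ in $\ell^2$ of
$$\sum_{k,l}c_j(k)c_j(l)\ G^{(i)}(t_k)u_k\circ G^{(i)}(t_l)u_l .$$
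Each of these $r^2$ product vectors is independent of row $i$, and w.h.p. has entries $O(\nu^2)$. Bernstein's inequality bounds the left side of (25) by $O_P(\nu^2b\sqrt{\log n})=o_P(1/n)$.

Now $\|V(a\circ a)\|_\infty\le K/n$ and $\|\hat u_j-g_j\|=o_P(1)$. So (25) and Lemma 8 give
$$\langle a\circ a,\hat V(\hat u_j\circ\hat u_j)\rangle=\langle a\circ a,V(I-t_j^2V)^{-1}(u_j\circ u_j)\rangle+o_P(1/n).$$
By (4), this agrees with the corresponding series in $\bar s^2$ up to $o_P(1/n)$. This proves (22).

### Step 3: comparing $\bar s$ with $s$

Write $\alpha=\sum_{k\ge1}\gamma_kc_k$. By (20) and (21), $\hat\alpha_k=\gamma_k+O_P(n^{-1/2}/|\lambda_k|)$. Replacing $\hat\alpha_k$ by $\gamma_k$ therefore changes $\beta_{0k}$ by $O_P(\eta/|\lambda_j|)$. Hence
$$\bar p_0=\frac{a_\perp}{\lambda_j}+U\pi+o_P(w),\qquad \pi=\sum_{k\ne j}\frac{\gamma_kc_k}{\hat\lambda_j-\hat\lambda_k}.$$
By (19) and (20),
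$$(\lambda_jI-\Lambda)\pi=\alpha-\gamma_jc_j+O_P(n^{-1/2}\|\pi\|),\qquad \pi(j)=O_P(\eta\|\pi\|).$$
Dividing the coordinates $k\ne j$ by $\lambda_j-\lambda_k$, we get
$$\|\pi-U^\top p\|=O_P\big(\eta\|\pi\|+|\gamma_j|\eta/\Delta\big).$$
Step 1 gives $|\gamma_j|=O_P(|\alpha_j|+w/\sqrt n)$. Therefore
$$\|\bar p_0-p\|=o_P(w)+O_P(\sqrt n\,|\alpha_j|\eta^2).\tag{26}$$
Also $\|\bar p_m-p_m\|\le\|\bar p_0-p\|+m\,o_P(w)$ and $\|\bar u_j-u_j\|=o_P(1)$.

The number $s$ is the $L^2$ norm of $\sum_m\lambda_j^{-m}p_m^\top\mathcal W_mu_j$. By (4), $\|x^\top\mathcal W_my\|_{L^2}\le C\|x\|\|y\|/\sqrt n$. The triangle inequality gives
$$|\bar s-s|=o_P(w/\sqrt n)+O_P(|\alpha_j|\eta^2).$$
By (22) and (26), $|\hat s-\bar s|\le|\hat s^2-\bar s^2|^{1/2}$ obeys the same bound. This completes the proof of (3). The last assertion of Theorem 2 follows from Slutsky's lemma. ∎

### Proof of Theorem 3

Passing to subsequences, we may assume that $\sqrt n\Delta$ is bounded or diverges. Recall that $\hat\Delta=\Delta+O_P(n^{-1/2})$ and $\hat\sigma^2\asymp1/n$. In the bounded case, $\mathcal I=[-1,1]$ with probability tending to one.

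In the divergent case, (N) gives $\xi/s\Rightarrow N(0,1)$. By (3), $|\alpha_j|\le2|\hat\alpha_j|+O_P(s)$ with probability tending to one. So (3) becomes
$$|\hat\alpha_j-\alpha_j-\xi|+q|\hat s-s|\le o_P(s)+O_P(1)\,|\hat\alpha_j|\,\hat\sigma^2/\hat\Delta^2 .$$
Since $L_n\to\infty$, the extra half-width of $\mathcal I$ exceeds the last term with probability tending to one. Coverage is therefore at least $\mathbb P(|\xi|\le qs-o_P(s))-o(1)$, which tends to $2\Phi(q)-1$.

Under the additional assumptions, the nontrivial interval is used with probability tending to one. Its extra half-width is $L_n\eta^2O_P(|\alpha_j|+s)=o_P(s)$. Theorem 2 then gives the exact coverage and the length. ∎

## 6. Proof of Proposition 4

(i) Take orthonormal $f_1,f_2$ with entries $O(n^{-1/2})$, and let $a=f_1$. Put
$$S_\phi=\lambda(f_1f_1^\top+f_2f_2^\top)+\Delta\,u_\phi u_\phi^\top,\qquad u_\phi=f_1\cos\phi+f_2\sin\phi .$$
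For $\phi=\pi/6$ and $\phi'=\pi/3$, the targets are $\sqrt3/2$ and $1/2$. The Kullback–Leibler divergence between the two laws is $(n-1)\|S_\phi-S_{\phi'}\|_F^2/4\le n\Delta^2/2$, which is bounded. So no test distinguishes them consistently.

(ii) We use the second-moment method for spiked models, as in [16]. For $h\in\{0,\nu\}$, let $u$ have first coordinate $h$. Let its other coordinates be $\pm\sqrt{(1-h^2)/(n-1)}$, with independent uniform signs. Let $\mathcal L_h$ be the likelihood ratio of the resulting mixture against pure noise. Under pure noise,
$$\mathbb E[\mathcal L_h\mathcal L_{h'}]=\mathbb E\exp\big(\lambda_1^2(n-1)\langle u,u'\rangle^2/2\big),$$
where $u,u'$ are independent draws from the two priors.

Since $\sqrt n\nu^2\to0$, we have $\sqrt{n-1}\langle u,u'\rangle=o(1)+(1-o(1))\zeta_n$, where $\zeta_n$ is a normalized Rademacher sum. For $0<\theta<1$ we have $\mathbb Ee^{\theta\zeta_n^2/2}\le(1-\theta)^{-1/2}$, which gives uniform integrability. So the displayed expectation tends to $(1-\lambda_1^2)^{-1/2}$ for every choice of $h,h'$.

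It follows that $\mathbb E(\mathcal L_0-\mathcal L_\nu)^2\to0$. The total variation distance between the two mixtures therefore tends to zero. ∎
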